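\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ball}{\mathbb B}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\be}{\mathbf e}
\newcommand{\sg}{\mathsf s}

\begin{document}
\title{\bf The critical regularity of the Hamiltonian for uniqueness of values of Aronsson operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Aronsson operator $A_H$ is defined for every $C^1$ Hamiltonian $H(x,z,p)$. For $H\in C^2$, Yu proved that a locally Lipschitz function can be a viscosity solution of both $A_H(u)=f$ and $A_H(u)=g$, with $f,g$ continuous, only if $f=g$. We show that this is false for $C^1$ Hamiltonians, and that the critical H\"older exponent of $DH$, over all dimensions, is $1/2$. The conclusion holds if $H\in C^{1,\alpha}$ with $\alpha>1/2$. For every $\alpha<1/2$ and in all large dimensions, there are $H\in C^{1,\alpha}$ and a single $C^1$ function which solves $A_H(u)=f$ for every continuous $f$ with $|f|\le1$. We also prove that if $H$ is convex in $p$, then $H\in C^1$ is enough.
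\end{abstract}

\section{Introduction}

Given an open set $\Omega\subset\R^n$ and $H\in C^1(\Omega\times\R\times\R^n)$, the Aronsson operator of $H$ is
\[
A_H(u)=H_p\cdot D_x\big(H(x,u,Du)\big)=H_p\cdot D^2u\cdot H_p+H_p\cdot(H_x+H_zDu).
\]
For $H=\frac12|p|^2$ it is the infinity Laplacian. The equation $A_H(u)=0$ plays the role of the Euler equation for the functional $\operatorname{ess\,sup}H(x,u,Du)$. It was derived in the viscosity sense by Barron--Jensen--Wang [BJW], and for $C^1$ Hamiltonians by Crandall--Wang--Yu [CWY]. Nonzero right-hand sides appear as running costs in tug-of-war games; see Peres--Schramm--Sheffield--Wilson [PSSW].

A viscosity solution is tested from above and from below at different points, so it is not clear that it determines the right-hand side of its equation. We call $A_H$ \emph{single valued} if $f=g$ whenever $f,g\in C(\Omega)$ and some $u\in W^{1,\infty}_{\rm loc}(\Omega)$ solves both $A_H(u)=f$ and $A_H(u)=g$. Yu [Y] proved that $A_H$ is single valued when $H\in C^2$. More generally, he treated the equation
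\begin{equation}\label{eq}
B(x,u,Du)\cdot D^2u\cdot B(x,u,Du)+c(x,u,Du)=f(x)
\end{equation}
with $B\in C^1$ and $c$ continuous. Since $A_H$ contains only first derivatives of $H$, one would like to know what happens between $C^1$ and $C^2$. Our first result weakens the hypothesis of [Y, Theorem 1.1] in two ways.

\begin{theorem}\label{pos}
Let $c\in C(\Omega\times\R\times\R^n)$ and $f,g\in C(\Omega)$. Let $B:\Omega\times\R\times\R^n\to\R^n$ satisfy one of the following conditions:
\begin{itemize}
\item[(a)] $|B(X)-B(X')|=o(|X-X'|^{1/2})$ as $|X-X'|\to0$, uniformly on compact sets;
\item[(b)] $B=H_p$, where $H\in C^1(\Omega\times\R\times\R^n)$ is convex in $p$.
\end{itemize}
If $u\in W^{1,\infty}_{\rm loc}(\Omega)$ is a viscosity subsolution of \eqref{eq}, and a viscosity supersolution of \eqref{eq} with $g$ in place of $f$, then $f\le g$ in $\Omega$.
\end{theorem}

Hence $A_H$ is single valued if $H\in C^{1,\alpha}_{\rm loc}$ with $\alpha>\frac12$, and also if $H\in C^1$ is convex in $p$. No coercivity or strict convexity is required. Our main result shows that the exponent $\frac12$ cannot be lowered, even for Aronsson operators and $C^1$ solutions.

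\begin{theorem}\label{neg}
There is an absolute constant $C$ with the following property. Let $0<\alpha<\frac12$ and $n\ge\frac{C}{1-2\alpha}\log\frac{2}{1-2\alpha}$. Then there exist a ball $\Omega\subset\R^n$, a function $u\in C^1(\bar\Omega)$ and a Hamiltonian $H(x,p)$ of class $C^{1,\alpha}$ on $\R^n\times\R^n$ such that $u$ is a viscosity solution of
\[
A_H(u)=f\quad\text{in }\Omega
\]
for every $f\in C(\Omega)$ with $|f|\le1$. Moreover, $\|H-p_1\|_{C^{1,\alpha}}$ can be made arbitrarily small.
\end{theorem}

We do not decide the case $H\in C^{1,1/2}$ without the little $o$ in (a). Nor do we find the exact critical exponent in a fixed dimension $n$. For large $n$, the two theorems place it between $\frac12-C\frac{\log n}{n}$ and $\frac12$.

The closest earlier counterexample is due to Tran--Yu [TY]. Answering a question in the \emph{User's Guide} [CIL], they found a continuous function which solves a first order equation $H(Du)=c$ for an interval of constants $c$. Their function is nowhere differentiable, and for first order equations Rademacher's theorem rules out Lipschitz examples. Theorem \ref{neg} therefore needs a different mechanism. Their example does show that the Lipschitz assumption in Theorem \ref{pos}(a) cannot be dropped; see Remark \ref{cont}.

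Part (a) of Theorem \ref{pos} is a short doubling argument, in which the exponent $\frac12$ enters as it does in Ishii--Lions [IL]. For part (b) we replace the quadratic penalty by a logarithmic Laplace transform built from $H$. This device is related to the entropic barrier of Bubeck--Eldan [BE].

In Theorem \ref{neg}, the field $B(x)=H_p(x,Du(x))$ has to be rough. We cannot take $H=B(x)\cdot p$, because $H$ must be differentiable in $x$. The roughness is instead produced by oscillations of $H$ in $p$. After homogenization, each oscillation acts as a small diffusion, which a finer wave in $u$ switches on and off. Two tools are borrowed from convex integration for fluid and transport equations. These are time slots with a temporal corrector, as in Cheskidov--Luo [CL], and phases transported over short time intervals, as in Isett [I].

Section 2 collects the definition and the known results that we use. Both theorems are proved in Section 3.

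\section{Preliminaries}

\begin{definition}
A function $u\in C(\Omega)$ is a viscosity subsolution of \eqref{eq} if
\[
B(x_0,u,D\phi)\cdot D^2\phi\cdot B(x_0,u,D\phi)+c(x_0,u,D\phi)\ge f\quad\text{at }x_0
\]
whenever $\phi\in C^2$ and $u-\phi$ has a local maximum at $x_0\in\Omega$. It is a supersolution if the opposite inequality holds at local minima, and a solution if it is both. It suffices to test strict extrema.
\end{definition}

We use two known results.

\smallskip
(1) (Theorem on sums, [CIL, Theorem 3.2].) Suppose that $\Phi\in C^2$ and that $u(x)-u(y)-\Phi(x,y)$ has a local maximum at $(x,y)$. Put $Q=D^2\Phi(x,y)$. For every $\nu>0$ there are symmetric matrices $X,Y$ with
\[
(D_x\Phi,X)\in\bar J^{2,+}u(x),\quad(-D_y\Phi,Y)\in\bar J^{2,-}u(y),\quad X\oplus(-Y)\le Q+\nu Q^2 .
\]

(2) (Borell's moment inequality, [Bo].) If a random vector $P$ has a log-concave density, then for every $a\in\R^n$,
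\begin{equation}\label{borell}
\Var(a\cdot P)\le C\big(\E|a\cdot(P-\E P)|\big)^2 .
\end{equation}

Our notation is as follows.

$\bullet$ $\Ball_r(x)$ is the open ball with center $x$ and radius $r$.

$\bullet$ $Q[v]=v\cdot Qv$ for a symmetric matrix $Q$.

$\bullet$ $S\oplus S'$ is the block diagonal matrix with blocks $S$ and $S'$.

$\bullet$ $\partial_\xi$ is the derivative along the vector $\xi$, and $DY$ is the Jacobian matrix of a map $Y$.

\section{Proofs}

We begin with a doubling lemma for a general penalty.

\begin{lemma}\label{double}
Let $B,c$ be continuous, and let $u$ be a subsolution and a supersolution as in Theorem \ref{pos}. Suppose that on $\bar\Ball_{2d}(x_0)\subset\Omega$ the function $u$ is $K$-Lipschitz and $f\ge\tau_1>\tau_2\ge g$. For small $\epsilon>0$, let $L=L_\epsilon\in C^2(\bar\Ball_d(x_0)\times\R^n)$ satisfy
\[
L(x,0)\le C_0,\qquad L(x,v)\ge(K+1)|v|-C_0,\qquad|L_x|\le C_0,
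\]
with $C_0>0$ independent of $\epsilon$. Then there are $x,y\in\Ball_d(x_0)$ and $v,p,q\in\R^n$ such that $|p|,|q|\le K$,
\[
|x-y|+|p-L_v(x,v)|+|q-L_v(x,v)|=O(\epsilon),
\]
and, with $b=B(x,u(x),p)$ and $\Delta=b-B(y,u(y),q)$,
\begin{equation}\label{key}
\tau_1-\tau_2\le\epsilon\,D^2L(x,v)[(b,\Delta/\epsilon)]+o(1)\quad\text{as }\epsilon\to0.
\end{equation}
\end{lemma}

\begin{proof}
Let $M=8C_0/d^2$ and $\Phi(x,y)=\epsilon L(x,\frac{x-y}\epsilon)+M\epsilon|y-x_0|^2$. Let $(x,y)$ maximize $u(x)-u(y)-\Phi$ over $\bar\Ball_d(x_0)^2$, and put $v=(x-y)/\epsilon$. Comparison with $(x_0,x_0)$ gives $|v|+M|y-x_0|^2\le2C_0$. So the maximum is interior for small $\epsilon$. The vectors
\[
p=D_x\Phi=L_v+\epsilon L_x,\qquad q=-D_y\Phi=L_v-2M\epsilon(y-x_0)
\]
have length at most $K$. Apply the theorem on sums to the vector $(b,b-\Delta)$, use the two viscosity inequalities, and let $\nu\to0$. The two values of $c$ differ by $o(1)$, so
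\[
\tau_1-\tau_2\le D^2\Phi[(b,b-\Delta)]+o(1)=\epsilon D^2L[(b,\Delta/\epsilon)]+2M\epsilon|b-\Delta|^2+o(1).\qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem \ref{pos}.} Suppose that $f(x_0)>g(x_0)$, and choose $d,K,\tau_1,\tau_2$ as in Lemma \ref{double}. In case (a), take $L=\frac12|v|^2$. Then \eqref{key} reads $\tau_1-\tau_2\le|\Delta|^2/\epsilon+o(1)$. This is impossible, since $\Delta=o(\epsilon^{1/2})$.

In case (b), let $G(x,P)=H(x,u(x),P)+\frac12|P|^2$ for $x\in\bar\Ball_{2d}(x_0)$ and $|P|\le K+2$. Then $G$ is Lipschitz in $x$. Since $H_x$ and $H_z$ are continuous, there is a bounded modulus $\omega$ such that
\begin{equation}\label{mixed}
G(\cdot,P)-G(\cdot,P')\text{ has Lipschitz constant at most }\omega(|P-P'|).
\end{equation}
Fix $\delta\in(0,1)$ and put $r=\delta\epsilon$. Let $\tilde G$ be a mollification of $G$ in $x$ at scale $\epsilon/\delta$, and take
\[
L(x,v)=r\log\int_{\Ball_{K+2}(0)}e^{(P\cdot v-\tilde G(x,P))/r}\,dP .
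\]
Lemma \ref{double} applies. For the lower bound on $L$, integrate only over $P\cdot v\ge(K+1)|v|$. Below, $C$ is independent of $\delta$ and $\epsilon$, while $o(\cdot)$ and $O(\cdot)$ refer to $\epsilon\to0$ with $\delta$ fixed.

At the point $(x,v)$ given by the lemma, let $\varphi(P)=\tilde G(x,P)-v\cdot P$, and let $p_*$ minimize $\varphi$ on the closed ball. Regard $P$ as a random vector in the ball with density proportional to $e^{-\varphi/r}$. Then $\E P=L_v$. By uniform convexity and an integration by parts, in which the boundary term has a favorable sign,
\begin{equation}\label{conc}
\tfrac12\E|P-p_*|^2\le\E\big(\varphi(P)-\varphi(p_*)\big)\le\E\big(D\varphi(P)\cdot(P-p_*)\big)\le nr .
\end{equation}
Since $|\E P|\le K+O(\epsilon)$, the point $p_*$ is interior. Hence $v=\tilde G_P(x,p_*)$.

Let $(x',p')$ be either $(x,p)$ or $(y,q)$, and put $a=G_P(x',p')-v$. Then $a=o(1)$, because $G_P$ is continuous. Convexity and \eqref{mixed} give
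\begin{align*}
a\cdot(P-p')&\le G(x',P)-G(x',p')-v\cdot(P-p')\\
&\le\varphi(P)-\varphi(p_*)+O(\epsilon)\,\omega(|P-p'|).
\end{align*}
Also $a\cdot(p'-\E P)=o(\epsilon)$. So by \eqref{conc}, the positive part of $a\cdot(P-\E P)$ has expectation at most $nr+o(\epsilon)$. This variable has mean zero, and \eqref{borell} yields $\Var(a\cdot P)\le Cr^2+o(\epsilon^2)$. The two vectors $a$ differ by $\Delta+p-q$, and $\Var((p-q)\cdot P)=O(\epsilon^3)$. Therefore
\[
\Var(\Delta\cdot P)\le Cr^2+o(\epsilon^2).
\]
Moreover, $\Var(b\cdot\tilde G_x(x,P))=o(1)$ by \eqref{mixed} and \eqref{conc}, and $|D_x^2\tilde G|\le C\delta/\epsilon$. Consequently
\[
\epsilon D^2L[(b,\Delta/\epsilon)]=\frac\epsilon r\Var\Big(\frac{\Delta\cdot P}\epsilon-b\cdot\tilde G_x\Big)-\epsilon\,\E\,D_x^2\tilde G[b]\le C\delta+o(1).
\]
For small $\delta$ this contradicts \eqref{key}.\qed

\medskip
We turn to Theorem \ref{neg}, and no longer keep the notation of the last proof. We first build a model with infinitely many variables (Lemmas \ref{matrix} and \ref{model}). We then fold it into finitely many dimensions by reusing variables (Lemmas \ref{coord} and \ref{visc}). Finally we construct $H$ (Lemma \ref{ham}).

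On $\R^3$ let
\[
W(y)=\sin y_1\,(3+\cos y_2+\cos y_3)+\sin y_2\sin y_3 .
\]
Put $\be=(e_1,e_1)\in\R^6$. Let $\cS$ be the compact set of matrices $c_1D^2W(y)\oplus c_2D^2W(y')$ with $y,y'\in\R^3$, $c_1,c_2\ge0$ and $\max(c_1,c_2)=1$.

\begin{lemma}\label{matrix}
There is $c_0>0$ such that the sets $\cN^\pm=\{S\in\cS:\pm S\le c_0I\}$ are disjoint and contain no $S$ with $S\be=0$. Furthermore, there are $c>0$ and, for $1\le i\le i_0$, vectors $\xi_i\in\R^{12}$, signs $\sg_i$, and smooth compactly supported functions $\kappa_i(S,S')$ of two symmetric matrices, such that:
\begin{itemize}
\item[(i)] on $\supp\kappa_i$, we have $\sg_i(S\oplus S')[\xi_i]\ge c$ and $\xi_i\cdot(S\be,\frac12S'\be)\ge c$;
\item[(ii)] the function $\Phi=\sum_i\sg_i\kappa_i^2$ satisfies $\pm\Phi\ge0$ on $\cS\times\cN^\pm$ and $\pm\Phi\ge1$ on $(\cS\setminus\cN^\pm)\times\cN^\pm$.
\end{itemize}
\end{lemma}

\begin{proof}
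We have $D^2W(y)e_1=0$ exactly when $y\in(\pi\mathbb Z)^3$. At these points $W_{22}=W_{33}=0$ and $W_{23}=\pm1$. Thus every $S\in\cS$ with $S\be=0$ has eigenvalues of both signs. In particular $0\notin\cS$, and the first assertion follows by compactness.

Consider the compact set of pairs $(S,S')\in\cS\times\cN^+$ for which $S$ has an eigenvalue $\ge c_0$. For such a pair choose $\xi'$ with $S[\xi']>0$ and $\xi'\cdot S\be\ge0$. For small $\vartheta>0$, the vector $\xi=(\xi',\vartheta S'\be)$ makes both quantities in (i) positive, with sign $+$. They stay positive on a compact neighborhood of the pair which avoids $\cS\times\cN^-$. Take a finite cover by the interiors of such neighborhoods, and cutoff functions whose squares sum to at least $1$ on the compact set. The sign $-$ is treated in the same way.
\end{proof}

\noindent{\bf Parameters.} Put $\ve=(1-2\alpha)/100$. Let $N$ be a large absolute constant, and let $m$ be the least integer with $\ve(1+\ve)^{m-1}\ge24N$. The small number $\ell_0>0$ is chosen last. For $k,j\ge0$ set
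\[
\ell_k=\ell_0^{(1+\ve)^k},\quad\cI_j=\{jm,\dots,jm+m-1\},\quad\lambda_j=1/\ell_{(j+1)m},\quad T_j=\lambda_j^{-N},
\]
and let $T_{-1}=T_{-2}=1$. Then
\begin{equation}\label{gap}
\ell_k^{\ve/4}\le T_j^6\quad\text{whenever }k\ge(j+2)m-1 .
\end{equation}
For a quantity $X$ attached to the index $k$, we write $X\lesssim Y$ if $|X|\le C^{k+1}Y$ with $C$ independent of $k$ and $\ell_0$. For each $a>0$, the sum $\sum_kC^{k+1}\ell_k^a$ tends to $0$ with $\ell_0$. We write $\lambda_j^{O(1)}$ for a power of $\lambda_j$ whose exponent is absolute and independent of $N$. We take $N$ so large that $\lambda_j^{O(1)}T_j^{1/2}\le\lambda_j^{-1}$ for the finitely many such exponents which occur. Only derivatives of bounded order are used.

\medskip
\noindent{\bf The model.} The variables are $t\in\R$ and $\zeta_k=(\zeta_k^1,\zeta_k^2)\in\R^3\times\R^3$ for $k\ge0$. Fix smooth $1$-periodic functions $\chi^1,\chi^2\ge0$ with $\max(\chi^1,\chi^2)\equiv1$, each vanishing on some interval. Let $\nu_k=2^{-k}\nu_0$, with $\nu_0>0$ so small that $\sum_k\nu_k^2\max_\cS|S[\be]|\le1$. For $k\in\cI_j$ define the wave
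\[
w_k(t,\zeta_k)=\ell_{k+1}^2\sum_{\iota=1}^2\chi^\iota\Big(\frac t{T_{j-2}}\Big)W\Big(\frac{\zeta_k^\iota+\nu_kte_1}{\ell_{k+1}}\Big),\qquad S_k=D^2_{\zeta_k}w_k\in\cS .
\]
By \eqref{gap},
\begin{equation}\label{wave}
D^lw_k\lesssim\ell_{k+1}^{2-l},\qquad\partial_tD_{\zeta_k}w_k-\nu_kS_k\be\lesssim\ell_k,\qquad\partial_t^2w_k-\nu_k^2S_k[\be]\lesssim\ell_k .
\end{equation}

Next we define time slots. Let $h_k$ be the power of $2$ in $(\frac12\ell_k^{2+4\ve},\ell_k^{2+4\ve}]$. Then
\[
h_k\le\ell_{k+1}^{2+\ve},\qquad h_{k+1}\ge\tfrac12\ell_k^{2+7\ve}.
\]
Fix nonzero smooth $1$-periodic functions $\vartheta_0,\dots,\vartheta_{i_0}$ with disjoint supports. For $1\le i\le i_0$ put
\[
\theta_{ki}(t)=c_{ki}\,\vartheta_i(t/h_k)\,\vartheta_0(t/h_{k+1}),
\]
where $c_{ki}$ makes the mean of $\theta_{ki}^2$ equal to $1$. These constants are bounded, because $h_k/h_{k+1}$ is a large integer. By construction,
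\begin{equation}\label{slots}
\supp\theta_{ki}\cap\supp\theta_{k'i'}=\emptyset\quad\text{if }|k-k'|\le1\text{ and }(k,i)\ne(k',i').
\end{equation}
Let $X_{ki}$ be the $h_k$-periodic solution of $X_{ki}''=1-\theta_{ki}^2$ with mean zero. Then $X_{ki}\lesssim h_k^2$ and $X_{ki}'\lesssim h_k$.

Let $M_k=5(1+\max|\Phi|)^k$, so that $M_k=5+\max|\Phi|\sum_{l<k}M_l$. Fix a pair $(k,i)$, and let $\xi=\xi_{ki}$ be the vector $\xi_i$ placed in the variables $(\zeta_k,\zeta_{k+1})$. Put
\[
\gamma=\partial_\xi(w_k+w_{k+1}),\quad q=\partial_\xi\gamma,\quad\mu=\partial_t\gamma,\quad\kappa=M_k^{1/2}\kappa_i(S_k,S_{k+1})\theta_{ki}.
\]
Where $(S_k,S_{k+1})\in\supp\kappa_i$, Lemma \ref{matrix} and \eqref{wave} give $\sg_iq\ge c$ and $\mu\ge c\nu_k/2$. Near this set, consider the Poisson kernel
\[
P(\sigma)=\frac{1-r^2}{1-2r\cos\sigma+r^2},\qquad r=\kappa\Big(\frac{|q|}{2\mu^2+|q|\kappa^2}\Big)^{1/2}.
\]
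The mean of $P$ is $1$, and the mean of $P^2$ is
\begin{equation}\label{mean}
\langle P^2\rangle=\frac{1+r^2}{1-r^2}=1+\frac{|q|\kappa^2}{\mu^2}.
\end{equation}
Let $\Sigma$ be the inverse of $\sigma\mapsto\int_0^\sigma P^2/\langle P^2\rangle$. Then $\Sigma(s)-s$ is odd and $2\pi$-periodic. Hence the functions
\[
\Theta(t,\zeta;\sigma)=\frac\mu q\int_0^\sigma(P-1),\qquad V(t,\zeta;s)=\frac1q\int_0^s(\Sigma(s')-s')\,ds'
\]
are $2\pi$-periodic in the last variable. They vanish where $\kappa=0$, and so they extend smoothly by zero. Since $(1-r^2)^{-1}\lesssim1$, the functions $P$, $1/P$, $\Sigma-s$, $\Theta$, $V$ are $\lesssim1$, together with their derivatives in $(q,\mu,\kappa)$ and in the periodic variable. Thus each derivative of $\Theta$ or $V$ in $\zeta$ costs a factor $\lesssim1/\ell_{k+2}$, and each derivative in $t$ costs a factor $\lesssim1/h_{k+1}$.

Define
\[
v_{ki}=\ell_k^6V(t,\zeta;\gamma/\ell_k^3),\qquad\bar v_{ki}=\sg_iM_k\kappa_i(S_k,S_{k+1})^2X_{ki}(t),
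\]
\[
U_k=w_k+\sum_i(v_{ki}+\bar v_{ki}).
\]
The function $U_k$ depends only on $(t,\zeta_k,\zeta_{k+1})$. The preceding bounds give
\begin{gather}
Dv_{ki}\lesssim\ell_k^3,\quad\partial_\xi v_{ki}-\ell_k^3qV_s\lesssim\ell_k^4,\quad D\bar v_{ki}\lesssim\ell_k^2,\quad D_\zeta\bar v_{ki}\lesssim\frac{h_k^2}{\ell_{k+2}}\le\ell_{k+1}^{3+\ve},\label{first}\\
D^2v_{ki}-V_{ss}\,D\gamma\otimes D\gamma\lesssim\ell_k^{1/2},\quad D^2\bar v_{ki}-\sg_iM_k\kappa_i^2(1-\theta_{ki}^2)\,dt\otimes dt\lesssim\ell_k^{1/2}.\label{second}
\end{gather}
In particular $D^2U_k\lesssim1$. Let $U$ be the formal sum $\sum_kU_k$. Put
\[
g_{ki}=\partial_\xi U,\qquad b_{ki}=\Theta_\sigma(t,\zeta;g_{ki}/\ell_k^3)\lesssim1 .
\]
Only $U_{k-1},U_k,U_{k+1}$ contribute to $g_{ki}$. So $g_{ki}$ and $b_{ki}$ depend only on $t$ and $\zeta_{k-1},\dots,\zeta_{k+2}$. For $J\ge2$ let
\[
U^J=\sum_{k<J}U_k+w_J,\qquad b^J=\partial_t+\sum_{k<J}\sum_ib_{ki}\xi_{ki}.
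\]

\begin{lemma}\label{model}
The following hold at every point, for either choice of sign.
\begin{itemize}
\item[(i)] If $S_0\notin\cN^\pm$ and $S_J\in\cN^\pm$, then $\pm D^2U^J[b^J]\ge3$.
\item[(ii)] If $S_J\notin\cN^\pm$, then there is a vector $\eta$ in the variables $(\zeta_{J-1},\zeta_J)$ with $|\eta|\le C^J$ and $\pm D^2U^J[\eta]\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
We treat the sign $+$; the other case is symmetric. Call a pair $(k,i)$ with $k<J$ \emph{active} if its $\kappa$ is nonzero at the given point. Inactive pairs have $b_{ki}=V_{ss}=0$. By \eqref{slots}, distinct active pairs involve disjoint $\zeta$ variables. Hence $D\gamma\cdot b^J=\mu+qb_{ki}$ for an active pair, and
\[
\sum_{k\le J}D^2w_k[b^J]=\sum_{k\le J}\partial_t^2w_k+\sum_{\rm active}(2\mu b_{ki}+qb_{ki}^2).
\]
Let $(k,i)$ be active and put $s=\gamma/\ell_k^3$. The other functions $v_{k'i'}$ with $|k'-k|\le1$ vanish near the point. So \eqref{first} and $qV_s=\Sigma(s)-s$ give
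\[
g_{ki}/\ell_k^3-\Sigma(s)\lesssim\ell_k^\ve .
\]
Writing $P$ for $P(\Sigma(s))$, we get $\mu+qb_{ki}-\mu P\lesssim\ell_k^\ve$. Also $qV_{ss}=\langle P^2\rangle/P^2-1$. Up to an error $\lesssim\ell_k^\ve$, it follows from \eqref{mean} that
\[
2\mu b_{ki}+qb_{ki}^2+V_{ss}(\mu+qb_{ki})^2=\frac{\mu^2}q(P^2-1)+\frac{\mu^2}q\big(\langle P^2\rangle-P^2\big)=\sg_iM_k\kappa_i^2\theta_{ki}^2 .
\]
By \eqref{second}, the contribution of $\bar v_{ki}$ replaces $\theta_{ki}^2$ by $1$. Summing, and using \eqref{wave} and the choice of $\nu_0$, we obtain
\[
\Big|D^2U^J[b^J]-\sum_{k<J}M_k\Phi(S_k,S_{k+1})\Big|\le2 .
\]
In the situation of (i), let $l<J$ be the last index with $S_l\notin\cN^+$. By Lemma \ref{matrix}, the terms with $k>l$ are nonnegative and the term $k=l$ is at least $M_l$. So the sum is at least $5$, which proves (i).

For (ii), take a unit vector $\eta_0$ in the variable $\zeta_J$ with $S_J[\eta_0]>c_0$. We use \eqref{second} and disregard its errors, which are $\lesssim\ell_{J-2}^{1/2}$. If no pair $(J-1,i)$ is active, then $D^2U^J[\eta_0]=S_J[\eta_0]$. If $(J-1,i)$ is active, then no pair $(J-2,i')$ is, and the Hessian of $U^J$ in $(\zeta_{J-1},\zeta_J)$ is
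\[
Q+\frac{\Sigma'-1}q\,Q\xi\otimes Q\xi,\qquad Q=S_{J-1}\oplus S_J .
\]
When $q>0$, its value on $\xi$ is $q\Sigma'\ge C^{-J}$. When $q<0$, its value on $\eta_0-q^{-1}(Q\xi\cdot\eta_0)\xi$ is $Q[\eta_0]-q^{-1}(Q\xi\cdot\eta_0)^2>c_0$. In each case a multiple of the indicated vector has the required properties.
\end{proof}

\noindent{\bf Folding the model.} Let $n=12m+1$, and write $x=(t,Y_0,Y_1)\in\R\times\R^{6m}\times\R^{6m}$. We define further maps $Y_j=(y_k)_{k\in\cI_j}:\R^n\to\R^{6m}$, where $y_k\in\R^6$. Every model function then becomes a function of $x$ by the substitution
\[
\zeta_k=y_k(x)/\ell_k .
\]
Let $d_j\in\R^{6m}$ be the velocity which the model prescribes for $Y_j$. That is, its $k$-th block is $\ell_k$ times the $\zeta_k$-component of $\sum_{k',i}b_{k'i}\xi_{k'i}$. It depends only on $t,Y_{j-1},Y_j,Y_{j+1}$.

Choose smooth $1$-periodic functions $\tau^\iota$ with $(\tau^\iota)'=1$ on $\supp\chi^\iota$. Let $\tau_j(t)$ be the diagonal $6m\times6m$ matrix which multiplies the $\iota$-th half of each block by $T_j\tau^\iota(t/T_j)$. Start with $\rho_0=\rho_1=0$ and $B_0=\partial_t$. Let $Z_0$ and $Z_1'$ be the constant $n\times6m$ matrices whose columns are the coordinate vectors of $Y_0$ and $Y_1$. For $j\ge0$ define
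\begin{gather*}
\beta_j=\rho_j+d_j,\qquad Y_{j+2}=Y_j-\tau_j\beta_j,\qquad\rho_{j+2}=(I-\partial_t\tau_j)\beta_j,\\
\Lambda_j=(I-\tau_jD\beta_jZ_j)^{-1}\tau_jD\beta_j,\qquad E_j=I+Z_j\Lambda_j,\\
B_{j+1}=E_j(B_j+Z_jd_j),\qquad Z_{j+1}=E_jZ_{j+1}',\qquad Z_{j+2}'=E_jZ_j .
\end{gather*}
The purpose of this recursion is to make each component of $Y_{j+2}$ constant along $B_{j+1}$ at the times when a wave uses it.

\begin{lemma}\label{coord}
The recursion is well defined on $\R^n$, and $|D^l\Lambda_j|\le\lambda_j^{O(1)}T_j^{1-l}$ for $l\le2$. The $C^2$ norms of $DY_{j+2}$, $B_{j+1}$, $Z_{j+1}$, $Z_{j+2}'$ and the $C^3$ norm of $\rho_{j+2}$ are at most $T_j^{-4}$. Moreover,
\begin{equation}\label{dual}
\begin{pmatrix}dt\\DY_j\\DY_{j+1}\end{pmatrix}\begin{pmatrix}B_j&Z_j&Z_{j+1}'\end{pmatrix}=\begin{pmatrix}1&0&0\\\rho_j&I&0\\\rho_{j+1}&0&I\end{pmatrix}.
\end{equation}
Finally, $B_j,Z_j,Z_j'$ are bounded independently of $j$ and $\ell_0$, and $B_j$ converges uniformly to
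\begin{equation}\label{field}
B=\partial_t+\sum_jZ_jd_j+\sum_jZ_j\Lambda_j(B_j+Z_jd_j).
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $j$. The objects defined before step $j$ have the relevant norms at most $\max(C,T_{j-1}^{-4})$, which is at most $\lambda_j$ by \eqref{gap}. The derivatives of the model functions which enter $d_j$ are at most $\lambda_j^{O(1)}$. Hence $\|\beta_j\|_{C^3}\le\lambda_j^{O(1)}$. Since $|\partial_t^l\tau_j|\le CT_j^{1-l}$, the inverse defining $\Lambda_j$ exists, and the stated bounds follow from the product rule.

By the definition of $\Lambda_j$, we have $\tau_jD\beta_jE_j=\Lambda_j$. Together with \eqref{dual} at step $j$, this gives $dt\,E_j=dt$, $DY_{j+1}E_j=DY_{j+1}$ and
\begin{equation}\label{step}
DY_jE_j=DY_j+\Lambda_j,\qquad DY_{j+2}E_j=DY_j-(\partial_t\tau_j)\beta_j\,dt .
\end{equation}
These identities imply \eqref{dual} at step $j+1$. The last assertion holds because $\sum_j|E_j-I|$ and $\sum_j|d_j|$ converge uniformly and are small.
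\end{proof}

Lemma \ref{coord} and \eqref{gap} give
\begin{equation}\label{slow}
\|Dy_k\|_{C^2}+\|Dy_{k+1}\|_{C^2}\lesssim\ell_k^{-\ve/4}.
\end{equation}
By \eqref{wave} and \eqref{first}, the partial derivatives of $U_k$ with respect to $(t,y_k,y_{k+1})$ are $\lesssim\ell_k^\ve$. Thus
\begin{equation}\label{grad}
U_k\lesssim\ell_k^2,\qquad D_xU_k\lesssim\ell_k^{3\ve/4}.
\end{equation}
As functions of $x$, let
\[
u=\sum_kU_k\in C^1(\R^n),\qquad u_j=\sum_{k<jm}U_k .
\]
Then $|Du|\le1$ and $\|u_{j+1}\|_{C^3}\le\lambda_j^{O(1)}$. At $x=0$ we have $S_0\be=0$. So there is a ball $\Omega$ centered at $0$ on which $S_0\notin\cN^+\cup\cN^-$.

\begin{lemma}\label{visc}
In $\Omega$, the function $u$ is a viscosity subsolution of $D^2u[B(x)]=2$ and a viscosity supersolution of $D^2u[B(x)]=-2$.
\end{lemma}

\begin{proof}
Let $J=(j+1)m-1$, and let $u^J$ be $U^J$ as a function of $x$. Let $d_l^J$ be the velocity which $b^J$ prescribes for $Y_l$; thus $d_l^J=d_l$ for $l<j$. Put $B^J=B_j+Z_jd_j^J$. Then $u^J\to u$ and $B^J\to B$ uniformly as $j\to\infty$. We claim that
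\begin{equation}\label{vel}
|DY_lB^J-\rho_l-d_l^J|\le\lambda_l^{O(1)}T_l\quad\text{for }l\le j .
\end{equation}
For $l=j$ the left side is zero. Let $l<j$. By \eqref{dual} and \eqref{step}, both $DY_lB_{l+1}-\rho_l-d_l$ and $DY_lZ_{l+1}$ have size at most $\lambda_l^{O(1)}T_l$. The difference $B^J-B_{l+1}$ is $Z_{l+1}$ times a bounded vector, plus terms from the steps $l+2,\dots,j$. These terms have total size at most $T_l$, by \eqref{gap}. This proves \eqref{vel}.

For $k\in\cI_l$, the $y_k^\iota$-component of $\rho_l$ vanishes when $t/T_{l-2}\in\supp\chi^\iota$. On the complementary open set of times, $U^J$ does not depend on $\zeta_k^\iota$. Hence $\rho_l$ contributes nothing when we compute $D^2u^J[B^J]$ by the chain rule. In that computation, the terms of $D_x^2U_k$ which contain $D^2y_k$ or $D^2y_{k+1}$ are $\lesssim\ell_k^{3\ve/4}$, by \eqref{slow}. The errors caused by \eqref{vel} total at most $\sum_l\lambda_l^{O(1)}T_l$. Therefore
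\begin{equation}\label{compare}
\big|D^2u^J[B^J]-D^2U^J[b^J]\big|\le1 .
\end{equation}

Let $u-\phi$ have a strict local maximum at $x_0\in\Omega$. There are local maximum points $x_J\to x_0$ of $u^J-\phi$, and $D^2u^J\le D^2\phi$ at $x_J$. We show that $S_J(x_J)\in\cN^+$ for large $j$. If not, take $\eta$ from Lemma \ref{model}(ii) and put
\[
\tilde\eta=Z_j(x_J)\,(0,\dots,0,\ell_{J-1}\eta_{J-1},\ell_J\eta_J),\qquad|\tilde\eta|\le C^J\ell_{J-1}.
\]
The function $u^J-u_j$ depends only on $(t,Y_j)$. So \eqref{dual} and the chain rule give
\[
D^2(u^J-u_j)[\tilde\eta]=D^2U^J[\eta]+O(|\tilde\eta|^2).
\]
Also $|D^2u_j||\tilde\eta|^2\le\lambda_{j-1}^{O(1)}|\tilde\eta|^2\to0$ by \eqref{gap}. Thus $D^2u^J[\tilde\eta]\ge\frac12$, whereas $D^2\phi[\tilde\eta]\to0$. This is a contradiction.

Now Lemma \ref{model}(i) and \eqref{compare} give $D^2\phi[B^J]\ge2$ at $x_J$. In the limit, $D^2\phi[B]\ge2$ at $x_0$. Minima are handled in the same way, with $\cN^-$.
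\end{proof}

\begin{lemma}\label{ham}
There is a function $H(x,p)$ such that $H_p(x,Du(x))=B(x)$ for all $x$, and $\|H-p_1\|_{C^{1,\alpha}(\R^n\times\R^n)}\to0$ as $\ell_0\to0$.
\end{lemma}

\begin{proof}
Let $\Gamma=\{(x,Du(x)):x\in\R^n\}$. It is enough to work on $|p|\le2$, since we may cut off $H-p_1$ at the end. The function $p_1$ produces the term $\partial_t$ in \eqref{field}. We now produce the two sums.

Call a function $F$ \emph{$j$-negligible} if $|D^lF|\le\lambda_j^{O(1)}T_j^{2-l}$ for $l=0,1,2$. By interpolation, such a function satisfies $\|F\|_{C^{1,\alpha}}\le\lambda_j^{O(1)}T_j^{1/2}\le\lambda_j^{-1}$. Let $\psi$ denote a fixed smooth compactly supported function, on $\R$ or $\R^{6m}$, which equals $1$ on the unit ball.

\emph{Step 1: the second sum in \eqref{field}.} Put
\[
\varphi_j=Z_j^T(p-Du_{j+1}),\qquad\Psi_j=\psi(\varphi_j/T_j)\,\varphi_j .
\]
Then $|D^l\Psi_j|\le\lambda_j^{O(1)}T_j^{1-l}$ for $l\le2$. The terms $U_k$ with $(j+1)m\le k\le(j+2)m-2$ depend only on $(t,Y_{j+1})$, so $Z_j^TD_xU_k=0$ for these $k$. The later terms are controlled by \eqref{grad} and \eqref{gap}. Hence
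\begin{equation}\label{small}
|\varphi_j|\le T_j^2\ \text{ on }\Gamma,\qquad\Psi_j=\varphi_j\ \text{ near }\Gamma .
\end{equation}
The function $F_j=\Psi_j\cdot\Lambda_j(B_j+Z_jd_j)$ is therefore $j$-negligible, and $D_pF_j=Z_j\Lambda_j(B_j+Z_jd_j)$ on $\Gamma$.

\emph{Step 2: the momenta of the model.} Define $\Pi_0=Z_0^Tp$ and
\[
\Pi_{j+1}=(Z_{j+1}')^T(p-Du_j)+(\Lambda_jZ_{j+1}')^T\Psi_j .
\]
The second term is $j$-negligible. Thus $\Pi_0$ and $\Pi_1$ are bounded in $C^{1,\alpha}$, and Lemma \ref{coord} gives $\|\Pi_{j+2}\|_{C^{1,\alpha}}\le T_j^{-6}$. Near $\Gamma$ we have
\[
\Pi_{j+1}=(Z_{j+1}')^TD(u_{j+1}-u_j)+Z_{j+1}^TD(u_{j+2}-u_{j+1})+\varphi_{j+1}.
\]
Recall that $u_{j+1}-u_j$ is a function of $(t,Y_j,Y_{j+1})$. It follows from \eqref{dual} that, for all $j\ge0$,
\begin{equation}\label{mom}
\Pi_j=\frac{\partial U}{\partial Y_j}+\varphi_j,\qquad D_p\Pi_j=Z_j^T\qquad\text{on }\Gamma,
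\end{equation}
where the partial derivative is taken in the model. Write $\Pi_j=(\pi_k)_{k\in\cI_j}$. For $k\in\cI_j$ put
\[
\pi_{ki}=\xi_i\cdot(\pi_k,\ell_k^\ve\pi_{k+1}),\qquad\bar g(x)=g_{ki}/\ell_k .
\]
Since $\ell_k^\ve=\ell_{k+1}/\ell_k$, we obtain from \eqref{small}, \eqref{mom} and \eqref{gap} that
\begin{equation}\label{pi}
|\pi_{ki}-\bar g|<T_j\ \text{ on }\Gamma,\qquad\|\pi_{ki}\|_{C^{1,\alpha}}\lesssim\ell_k^{-\ve/4}.
\end{equation}

\emph{Step 3: the first sum in \eqref{field}.} With the function $\Theta$ of the pair $(k,i)$, let
\[
G(x,s)=\ell_k^3\,\Theta(t,\zeta(x);s/\ell_k^2),\qquad\text{so that}\quad G_s(x,\bar g)=\ell_kb_{ki}.
\]
A derivative of $G$ costs a factor $\ell_k^{-2}$ through $s$, a factor $1/h_{k+1}$ through $t$, and a factor $\ell_k^{-\ve/4}/(\ell_{k+1}\ell_{k+2})$ through $\zeta$. Hence $D^lG\lesssim\ell_k^{3-(2+7\ve)l}$ for $l\le2$. By interpolation,
\begin{equation}\label{cost}
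\|G\|_{C^{1,\alpha}}\lesssim\ell_k^{3-(2+7\ve)(1+\alpha)}\le\ell_k^{1-2\alpha-11\ve}=\ell_k^{89\ve}.
\end{equation}
This is where we use $\alpha<\frac12$.

We make $G$ affine in $s$ near $\bar g$, so that the error in \eqref{pi} has no effect. Let
\[
R=G(x,s)-G(x,\bar g)-G_s(x,\bar g)(s-\bar g),\qquad\hat G=G-\psi\Big(\frac{s-\bar g}{T_j}\Big)R .
\]
By Taylor's formula, $R=(s-\bar g)^2\tilde R$, where $\tilde R$ and $\bar g$ have $C^2$ norms at most $\lambda_j^{O(1)}$. So $\hat G-G$ is $j$-negligible. As $\lambda_j^{-1}\le\ell_k$, the bound \eqref{cost} also holds for $\hat G$. Put $H_{ki}(x,p)=\hat G(x,\pi_{ki}(x,p))$. By \eqref{pi},
\[
\|H_{ki}\|_{C^{1,\alpha}}\le C\|\hat G\|_{C^{1,\alpha}}\big(1+\|\pi_{ki}\|_{C^{1,\alpha}}\big)^2\lesssim\ell_k^{88\ve},
\]
and $D_pH_{ki}=\ell_kb_{ki}D_p\pi_{ki}$ on $\Gamma$. By \eqref{mom} and the definition of $d_j$, these vectors sum to $\sum_jZ_jd_j$. Therefore
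\[
H=p_1+\sum_jF_j+\sum_{k,i}H_{ki}
\]
has the required properties.
\end{proof}

\noindent{\bf Proof of Theorem \ref{neg}.} Take $u$, $\Omega$ and $H$ as above, with $\ell_0$ so small that $|B||H_x|\le1$. If $u-\phi$ has a local extremum at $x_0\in\Omega$, then $D\phi(x_0)=Du(x_0)$. By Lemma \ref{ham},
\[
A_H(\phi)=D^2\phi[B]+B\cdot H_x\quad\text{at }x_0 .
\]
By Lemma \ref{visc}, this is at least $1$ at a maximum and at most $-1$ at a minimum. So $u$ solves $A_H(u)=f$ whenever $|f|\le1$. The dimension is $12m+1\le C\ve^{-1}\log(1/\ve)$. In higher dimensions, let $u$ and $H$ be independent of the additional variables.\qed

\begin{remark}\label{cont}
Theorem \ref{pos}(a) fails for merely continuous $u$, even for the Aronsson operator of a smooth $H(p)$. By [TY, Theorem 1.1], there are a continuous function $w$ on the unit ball of $\R^4$ and a smooth $H_0:\R^4\to[1,2]$ such that $H_0=1$ at all gradients of upper test functions of $w$, and $H_0=2$ at all gradients of lower ones. These are extreme values, so $DH_0=0$ at those gradients. Let
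\[
u(x,x_5)=w(x)+\tfrac12x_5^2,\qquad H(p,p_5)=(2-H_0(p))\,p_5 .
\]
Upper test functions of $u$ satisfy $A_H(\phi)=\phi_{x_5x_5}\ge1$, and lower ones satisfy $A_H(\phi)=0$. Hence $u$ solves $A_H(u)=f$ for every continuous $f$ with $0\le f\le1$.
\end{remark}

\end{document}
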